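\documentclass[oneside, abstract=true, DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\lie}{\mathfrak}
\newcommand{\nerve}[1]{\langle #1\rangle}
\newcommand{\BlDiff}{\widetilde{\mathrm{Diff}}_\partial}
\newcommand{\CE}{C^*_{\mathrm{CE}}}
\newcommand{\HCE}{H^*_{\mathrm{CE}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
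\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}

\title{Equivariant algebraic models for block diffeomorphisms of manifolds with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a rational model for the classifying space of block diffeomorphisms of every compact connected smooth manifold of dimension at least $5$ with finite fundamental group. The boundary is arbitrary and may be empty. The model consists of a nilpotent dg Lie algebra, an algebraic action of an arithmetic group, and a twist by signature classes. We determine exactly when the twist can be removed. In particular, the theorem of Berglund--Stoll holds for all such manifolds of odd dimension and for all simply connected ones with non-empty boundary, but it fails for some closed simply connected manifolds in every even dimension at least $6$.
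\end{abstract}

\tableofcontents

\section{Introduction}

Let $\BlDiff(M)$ be the group of block diffeomorphisms of a compact smooth manifold $M$ that fix the boundary. Berglund--Stoll \cite[Theorem~A]{BS} constructed a rational equivalence
\begin{equation}\label{eq:BS}
 B\BlDiff(M)\simeq_\QQ \nerve{\lie g}_{h\Gamma},
\end{equation}
where $\Gamma$ is an arithmetic subgroup of a reductive group that acts algebraically on a nilpotent dg Lie algebra $\lie g$, and $\nerve{\lie g}$ is the realization of $\lie g$. They assume that $M$ is simply connected of dimension at least $6$, that $\partial M$ is non-empty and simply connected, and that the rational Pontryagin classes of $\partial M\setminus *$ vanish. One would like to have \eqref{eq:BS} with no condition on the boundary, above all for closed manifolds. We show that this is false in general, find the correction term, and determine exactly when it can be dropped. We do so for every finite fundamental group.

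Throughout the paper, $M$ is a compact connected smooth manifold of dimension $d\ge5$ with finite fundamental group $\pi$ and orientation character $w$. Nothing is assumed about $\partial M$. We write
\[ Y=B\BlDiff(M),\qquad \Lambda_k=L_{d+k}(\ZZ\pi,w)\otimes\QQ,\qquad \widetilde\Lambda_k=\Lambda_k/\Lambda_k^0, \]
where $\Lambda^0_k$ is the image of $L_{d+k}(\ZZ)\otimes\QQ$. Let $\lie z$ be the abelian graded Lie algebra with $\lie z_0=\Lambda_1^0$ and $\lie z_{k-1}=\Lambda_k$ for $k\ge2$.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{A}
There are an arithmetic subgroup $\Gamma$ of a reductive group $R$, a surjection $\pi_1Y\to\Gamma$, a nilpotent dg Lie algebra $\lie t$ of finite type, algebraic actions of $R$ on $\lie t$ and $\lie z$, an equivariant morphism $\kappa\colon\lie t\to\lie z$, and a homotopy commutative square over $B\Gamma$
\[
\begin{tikzcd}
 B\BlDiff(M)\rar\dar & \nerve{\lie t}_{h\Gamma}\dar{\kappa}\\
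 B\Gamma\rar{\sigma} & \nerve{\lie z}_{h\Gamma}
\end{tikzcd}
\]
such that the map from $B\BlDiff(M)$ to the homotopy pullback is a rational equivalence over $B\Gamma$. The section $\sigma$ is given by signature classes $\sigma_k\in H^k(\Gamma;\Lambda_k)$, which are zero when $d$ is odd. The normal covering $Y_u$ of $Y$ with deck transformation group $\Gamma$ is rationally equivalent to $\nerve{\lie g}$, where $\lie g$ is the homotopy fiber of $\kappa$.
\end{introthm}

We briefly describe the terms. As in \cite{BS}, the group $\Gamma$ is the image of the mapping class group in the reductive quotient of a group of rational self-equivalences that preserve the Pontryagin classes relative to the boundary. The dg Lie algebra $\lie t$ is explicit (Definition~\ref{def:t}). It is built from the minimal Quillen model of the universal covering of $M$, polynomial forms on the boundary, and the Hirzebruch classes. The morphism $\kappa$ is fiber integration of the Hirzebruch classes. The $\sigma_k$ are the classes of Atiyah and Meyer for the action of $\Gamma$ on the $\pi$-equivariant intersection form. Theorem~\ref{A} also gives a cdga model for $Y$, see Corollary~\ref{cor:forms}.

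Say that $M$ is \emph{split} if there is a rational equivalence $Y\to\nerve{\lie h}_{h\Gamma}$ over $B\Gamma$ for some nilpotent dg Lie algebra $\lie h$ of finite type on which $\Gamma$ acts semi-simply in each degree. This is a weak form of \eqref{eq:BS}. For orientable $M$, say that \emph{the orientation class extends} if the restriction $H^d(E_u,\partial E_u;\QQ)\to H^d(M,\partial M;\QQ)$ is surjective, where $E_u\to Y_u$ is the universal block bundle. Let $\tilde\sigma_k\in H^k(\Gamma;\widetilde\Lambda_k)$ be the image of $\sigma_k$.

\begin{introthm}[see Theorem~\ref{thm:split}]\label{B}
The manifold $M$ is split if and only if one of the following holds.
\begin{enumerate}
\item[(a)] All $\sigma_k$ vanish.
\item[(b)] All $\tilde\sigma_k$ vanish, $M$ is orientable, and the orientation class extends.
\end{enumerate}
In that case one can take $\lie h=\lie g$ with its algebraic action, so that \eqref{eq:BS} holds.
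\end{introthm}

\begin{introcor}[see Corollary~\ref{cor:cases}]\label{C}
Assume one of the following.
\begin{enumerate}
\item The dimension $d$ is odd.
\item $M$ is simply connected and $\partial M\neq\emptyset$.
\item $M$ is simply connected and closed, and its Euler characteristic or one of its Pontryagin numbers is non-zero.
\end{enumerate}
Then \eqref{eq:BS} holds, and there is an isomorphism of graded algebras
\[ H^*\bigl(B\BlDiff(M);\QQ\bigr)\cong H^*\bigl(\Gamma;\HCE(\lie g)\bigr). \]
\end{introcor}

Thus the conditions on the fundamental group and the Pontryagin classes of a non-empty boundary can be deleted from \cite[Theorem~A and Corollary~B]{BS}. On the other hand, both obstructions in Theorem~\ref{B} occur in every even dimension.

\begin{introthm}[see Theorem~\ref{thm:examples}]\label{D}
Let $n\ge3$.
\begin{enumerate}
\item For large $g$, the closed simply connected manifold
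\[ M_g=(S^3\times S^{2n-3})\mathbin{\#}\#^g(S^{n-1}\times S^{n+1})\mathbin{\#}\#^g(S^n\times S^n) \]
is not split. If $n\ge5$, the rational Serre spectral sequence of $Y\to B\Gamma$ does not collapse, and the formula of Corollary~\ref{C} fails even additively.
\item For every finite group $\pi\ne1$ there are non-split $2n$-manifolds with fundamental group $\pi$, both closed ones and ones with boundary a sphere.
\end{enumerate}
\end{introthm}

The proof of Theorem~\ref{A} has two parts. In Section~\ref{sec:aut} we model self-equivalences that preserve the Hirzebruch classes. The boundary enters only as the source of a mapping space, so it need not have a Lie model of its own. In Section~\ref{sec:block} we compare with block diffeomorphisms. The square commutes by the family signature theorem. To make it a pullback one has to choose the homotopy correctly, and we do this with the $\rho$-invariant. Theorems~\ref{B} and~\ref{D} are proved in Section~\ref{sec:split}.

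\begin{remark*}
We do not treat infinite fundamental groups. Some restriction on the dimension is needed: the diffeomorphisms of a Dolgachev surface realize a subgroup of infinite index in the isometries of its intersection form \cite{FM}, so Proposition~\ref{prop:mcg} fails for $d=4$.
\end{remark*}

\subsubsection*{Related work}

The use of a Levi subgroup to make the deck transformations act on a Lie model is due to Berglund--Zeman \cite{BZ}, following a suggestion of Sullivan \cite{Sul}. Berglund--Stoll combined it with a model of Berglund \cite{Ber20} and with the comparison of block diffeomorphisms and tangential self-equivalences by Berglund--Madsen \cite{BM} and Krannich \cite{Kra}. They remark that their condition on Pontryagin classes can probably be removed. Our $\lie t$ is a variant of these models.

Our arithmeticity arguments extend those of Sullivan, Wilkerson \cite{Wil}, Triantafillou \cite{Tri}, Espic--Saleh \cite{ES} and Kupers \cite{Kup}. The treatment of Whitehead torsion follows Bustamante--Krannich--Kupers \cite{BKK}. The $G$-signature theorem was applied to mapping class groups by Triantafillou, and the detection of $L$-groups by $\rho$-invariants is Wall's \cite{Wal}. The family signature theorem is due to Atiyah \cite{Ati} and Meyer \cite{Mey}; for block bundles we follow Randal-Williams \cite{RW}. Theorem~\ref{A} may be viewed as an algebraic form of the principle that block bundle structures correspond to lifts of a signature along an assembly map, see Weiss--Williams \cite{WW}. The algebra of matrix coefficients used for Theorem~\ref{B} is borrowed from Hain's work on relative completion \cite{Hai}.

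\section{Preliminaries}

This section collects the results that we quote, together with two elementary lemmas.

\subsection{Basic conventions}

Coefficients are rational unless indicated. Lie algebras are graded homologically, and cochain complexes are regarded as chain complexes by negating degrees. We write $\tau_{\ge0}$ for the connective cover of a chain complex and $\Omega^*$ for polynomial forms; $\Omega_m$ denotes the forms on the $m$-simplex.

Algebraic groups are linear and defined over $\QQ$, and reductive groups may be disconnected. We use the following facts, see \cite[\S2]{BS} and \cite[\S2]{BZ}. Every reductive subgroup lies in a Levi subgroup, and Levi subgroups are conjugate under the rational points of the unipotent radical. A quotient map with unipotent kernel is surjective on rational points. Arithmetic subgroups remain arithmetic under quotient maps and under intersection with algebraic subgroups. Every rational point of a unipotent group has a positive power in any given arithmetic subgroup.

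\subsection{Rational equivalences}

A group homomorphism is \emph{$\QQ$-surjective} if every element of the target has a positive power in the image. A \emph{rational equivalence} of connected spaces is a rational homology equivalence that is $\QQ$-surjective with torsion kernel on all homotopy groups. A \emph{rational equivalence over $B\Gamma$} is a map over $B\Gamma$ that induces a rational equivalence of homotopy fibers. It induces an isomorphism on cohomology with coefficients in any rational $\Gamma$-representation.

\begin{definition}
A homomorphism to a nilpotent group is \emph{tame} if it is $\QQ$-surjective with locally finite kernel. A map of connected spaces is \emph{tame} if it is so on $\pi_k$ for all $k\ge1$.
\end{definition}

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item Let $f_i\colon G_i\to G_i'$, $1\le i\le5$, be a map of exact sequences with all $G_i'$ nilpotent. If $f_1,f_2,f_4,f_5$ are tame, then so is $f_3$.
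\item Consider a map from a fibration $E\to B$ to a fibration $E'\to B'$, with all four spaces connected and $\pi_1E'$ nilpotent. Suppose that it is tame on the bases and on the base components of the fibers, and that the image of $\pi_1E$ in $\pi_1B$ has finite index in the preimage of the image of $\pi_1E'$. Then $E\to E'$ is tame.
\item A tame map to a nilpotent space is a rational equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
In a nilpotent group, the elements with a positive power in a given subgroup form a subgroup. The usual diagram chase shows that every element of $G_3'$ has a power in $\im(f_3)\cdot\im(G_2')$, so $f_3$ is $\QQ$-surjective. It also shows that every element of $Q=\ker f_3\cap\im(G_2)$ has a power in the image of $\ker f_2$. The quotient of $Q$ by this image is thus a torsion subquotient of $G_2'$, hence locally finite. Since $(\ker f_3)/Q$ embeds in $\ker f_4$, and locally finite groups are closed under extensions, (1) follows. For (2), apply (1) to the long exact sequences, ending them at the images of $\pi_1E$ and $\pi_1E'$.

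For (3), lift the map to the covering of the target that belongs to the image of $\pi_1$. This covering is a rational equivalence of nilpotent spaces. The fiber of the lift is connected, with locally finite fundamental group and torsion higher homotopy groups, so it is rationally acyclic.
\end{proof}

Call a map of spaces a \emph{finite rationalization} if it is finite-to-one on $\pi_0$ and, on each component, is the rationalization of a nilpotent space with finitely generated homotopy groups.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item Given a commutative square from $Z\to J$ to $Z'\to J'$, where $J\to J'$ is a map of simplicial abelian groups, suppose that $Z\to Z'$ and $J\to J'$ are finite rationalizations. Then so is the map of homotopy fibers.
\item Let $A$ be a finite free $\pi$-complex and $X$ a simply connected $\pi$-space with finitely generated homotopy groups. Then $\map^\pi(A,X)\to\map^\pi(A,X_\QQ)$ is a finite rationalization.
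\end{enumerate}
\end{lemma}

\begin{proof}
The assertion of (1) about each component is in \cite[Ch.~II]{HMR}. The components of the fiber over a given component of $Z$, if there are any, form a torsor for the cokernel of $\pi_1Z\to\pi_1J$. This is a finitely generated abelian group, and the corresponding cokernel for $Z'\to J'$ is its rationalization. This proves (1). Part (2) follows by induction over the Postnikov tower of $X$, whose stages are principal fibrations of $\pi$-spaces because $X$ is simply connected.
\end{proof}

\subsection{Lie models}

Let $\nerve{\lie h}$ be the simplicial set of Maurer--Cartan elements of $\lie h\otimes\Omega_\bullet$. For dg Lie algebras whose lower central series terminates in each degree, the following holds \cite{Ber15,Ber23}. Surjections induce Kan fibrations. The components of $\nerve{\lie h}$ are the gauge orbits of $\exp\lie h_0$ on Maurer--Cartan elements. The component of $\mu$ is equivalent to $\nerve{\tau_{\ge0}\lie h^\mu}$, where $\lie h^\mu$ has differential $d+[\mu,-]$. It is nilpotent, with $\pi_{k+1}=H_k(\lie h^\mu)$. We reserve the word \emph{nilpotent} for such dg Lie algebras that are non-negatively graded. If $\lie h$ is nilpotent of finite type, then $\CE(\lie h)$ is a Sullivan model of $\nerve{\lie h}$.

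\begin{proposition}[Sullivan, Wilkerson, Tanr\'e]\label{prop:classical}
Let $L$ be the minimal Quillen model of a simply connected finite complex $X$. Let $\lie d=\tau_{\ge0}(\Der L\ltimes_{\mathrm{ad}}sL)$, and let $\lie i\subseteq\lie d_0=\Lie\Aut(L)$ be the space of boundaries.
\begin{enumerate}
\item The group $\exp\lie i$ is unipotent and normal in $\Aut(L)$, with quotient $\pi_0\aut(X_\QQ)$.
\item The map $\pi_0\aut(X)\to\pi_0\aut(X_\QQ)$ has finite kernel and arithmetic image.
\item The outer action of the simply connected cover $\lie d_{\ge1}$ on $L$ defines a fibration over $\nerve{\lie d_{\ge1}}$ whose classifying map is the universal covering of $B\aut(X_\QQ)$.
\end{enumerate}
\end{proposition}

See \cite{Sul,Wil,Tan}, and \cite{BZ,Ber20} for these formulations.

\begin{proposition}[Berglund--Zeman, see \cite{BZ} and {\cite[\S2]{BS}}]\label{prop:BZ}
Let $\lie h$ be a nilpotent dg Lie algebra of finite type with an algebraic action of a reductive group $R$, and let $\Gamma\subseteq R(\QQ)$. Then $H^*(\nerve{\lie h}_{h\Gamma})\cong H^*(\Gamma;\HCE(\lie h))$ as graded algebras.
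\end{proposition}

\subsection{Signatures}

Let $\mathrm W_{2m}$ be the rationalized Witt group of real $\pi$-representations with a non-degenerate $(-1)^m$-symmetric form that $g\in\pi$ multiplies by $w(g)$. Put $\mathrm W_{2m+1}=0$. Let $\reg\in\mathrm W_m$ be the class of $\RR\pi$ with its standard form if $w=1$ and $4\mid m$, and zero otherwise. A \emph{$(\pi,w)$-manifold} is a compact oriented topological manifold with a free $\pi$-action that changes the orientation by $w$. Its intersection form defines its \emph{multisignature} $\sign_\pi\in\mathrm W_m$. The same definition applies to rational Poincar\'e pairs with a $\pi$-action. We use the following facts.

\begin{enumerate}
\item[(S1)] The multisignature vanishes on boundaries and is additive under gluing along entire boundaries.

\item[(S2)] A closed $(\pi,w)$-manifold $Z$ has $\sign_\pi Z=\sign(Z/\pi)\,\reg$, and if it has odd dimension then some multiple $rZ$ bounds a $(\pi,w)$-manifold $Z'$. (Both hold because the rational bordism groups are $H_0(\pi;\QQ^w)\otimes\Omega^{\mathrm{SO}}_*$.) Hence $\rho(Z)=\frac1r\sign_\pi Z'$ is well defined modulo $\QQ\,\reg$ \cite[\S14B]{Wal}.

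\item[(S3)] A local system $\mathcal H$ of such forms over a closed oriented manifold $W$ has a twisted multisignature $\sign_\pi(W;\mathcal H)$. It is a bordism invariant, and it does not change when $\mathcal H$ is replaced by $J^\perp/J$ for an isotropic $\pi$-invariant subsystem $J$. The total space of an oriented fibration of $d$-dimensional rational Poincar\'e $\pi$-spaces over $W$ has multisignature $\sign_\pi(W;\mathcal H^{d/2})$, where $\mathcal H^{d/2}$ is the middle cohomology of the fibers, and multisignature zero if $d$ is odd. This is Meyer's theorem, see \cite{Mey} and \cite[\S2]{RW}. Its proof applies equivariantly: turning a page of the multiplicative spectral sequence, or passing to an associated graded, is a reduction $J^\perp/J$ along a natural isotropic subspace.

\item[(S4)] The groups $L^s_m(\ZZ\pi,w)$ are finitely generated, and the multisignature identifies their rationalizations with $\mathrm W_m$ \cite[\S13A]{Wal}, \cite{Wal74}. It sends a surgery obstruction to the difference of the multisignatures of source and target.
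\end{enumerate}
From now on we identify $\Lambda_k$ with $\mathrm W_{d+k}$ and $\Lambda_k^0$ with $\QQ\,\reg$. We will often define rational cohomology classes, absolute or relative, as homomorphisms on framed bordism groups.

\subsection{Block bundles and surgery}

Let $E\to Y$ be the universal block bundle. Let $DM=M\cup_\partial M$ and $DE=E\cup_\partial(Y\times M)$. Note that $H^*(M,\partial M)\to H^*(DM)$ is injective. The block bundle $DE\to Y$ has a stable vertical tangent bundle $T_v$. For a closed stably framed manifold $W\to Y$, the pullback $DE_W$ is a closed topological manifold with stable tangent bundle $T_v$ \cite[\S\S2.4--2.5]{HLLR}. Let $\cL=\sum\cL_i$ be the Hirzebruch class. Testing on such $W$ shows that $\cL(T_v)$ restricts to $1\times\cL(M)$ on $Y\times M$.

Let $\cS_k$ be the simple structure set of $M\times D^k$ relative to the boundary, and let $\cN_k=[\Sigma^k(M/\partial M),G/O]$. Since $d\ge5$, there is the surgery exact sequence
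\[ \cN_{k+1}\longrightarrow L^s_{d+k+1}(\ZZ\pi,w)\longrightarrow\cS_k\longrightarrow\cN_k\longrightarrow L^s_{d+k}(\ZZ\pi,w). \]
For $k\ge1$ it is a sequence of groups, and $\cS_k$ is the $k$-th homotopy group of the fiber of $Y\to B\aut_\partial(M)$. A simple self-equivalence represents the base point of $\cS_0$ exactly when it is homotopic to a diffeomorphism relative to the boundary. See \cite[\S\S10, 17A]{Wal} and \cite[\S4]{BM}.

Extend a normal map $N\to M\times D^k$ by the identity to $h\colon N'\to DM\times S^k$. Then stably $TN'\cong h^*(TDM\oplus\xi)$, where $\xi$ is, up to sign, the bundle underlying the normal invariant. Put
\[ \eta(N)=\cL(DM)\,(\cL(\xi)-1)\in\bigoplus_{i\ge1}H^{4i-k}(M,\partial M)\subseteq H^*(DM\times S^k), \]
so that $\cL(N')=h^*(\cL(DM)+\eta(N))$. As $G/O\to BSO$ is a rational equivalence, $\eta$ is finite-to-one on $\cN_0$ and a rational isomorphism on $\cN_k$ for $k\ge1$. By (S2), (S4) and Hirzebruch's theorem, for $k\ge1$ the surgery obstruction of $N$ has multisignature
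\begin{equation}\label{eq:hirz}
 \Bigl(\int_M\eta(N)\Bigr)\reg .
\end{equation}

\section{Equivariant models for self-equivalences}\label{sec:aut}

In this section we define $\lie t$, identify the space that it models, and compare that space with its integral counterpart.

\subsection{The dg Lie algebra}

Let $X$ be the universal covering of $M$ and $A\subseteq X$ the preimage of $\partial M$. After triangulating $M$, these are finite free $\pi$-complexes of dimensions $d$ and $d-1$. Let $F$ be the finite group of pairs $(\vartheta,\beta)$, where $\vartheta\in\Aut(\pi)$ and $\beta$ is an automorphism of the covering $A\to\partial M$ with $\beta g=\vartheta(g)\beta$ for all $g\in\pi$.

By averaging, minimal models can be constructed equivariantly. So we may choose a minimal Quillen model $L=(\mathbb LV,\delta)$ with a $\pi$-action and an equivariant rationalization $X\to X_\QQ=\nerve L$. Its restriction to $A$ is an invariant Maurer--Cartan element $\alpha_0\in\Omega^*(A)\otimes L$, or equivalently a cdga map from $C=\CE(L)$ to $\Omega^*(A)$.

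The dg Lie algebra $\lie d$ of Proposition~\ref{prop:classical} acts on $C$ by derivations, with $sL$ acting by contractions. It preserves the subcomplex
\[ H=\QQ\oplus\bigl(s(L/[L,L])\bigr)^\vee\subseteq C, \]
which has zero differential and maps isomorphically to $H^*(X)$. Let $\ell_i\in H^{4i}$ be the class $\cL_i(X)$, and let $\lambda_i=\alpha_0(\ell_i)\in\Omega^{4i}(\partial M)$. We model $K=\prod_{i\ge1}K(\QQ,4i)$ by closed forms, so that these define a map $\ell\colon M\to K$ with restriction $\lambda$ to the boundary.

To stay within finite type, choose inductively finite-dimensional subcomplexes $\Theta_1\subseteq\Theta_2\subseteq\dots\subseteq\Omega^*(A)$ with the following properties. They are invariant under the automorphisms of the covering, each inclusion is a quasi-isomorphism, $\Theta_r\Theta_s\subseteq\Theta_{r+s}$, and $\Theta_1$ contains $1$ and the coefficients of $\alpha_0$. This is possible because $H^*(A)$ is finite dimensional. Put
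\[ \lie m=\bigoplus_{r\ge1}\Theta_r\otimes\mathbb L^rV\subseteq\Omega^*(A)\otimes L,\qquad P^j=H^j\oplus\Theta_1^{j-1}. \]
Let $P_i$ be a copy of $P$ with $P^j$ placed in homological degree $4i-1-j$.

We make $\lie d\oplus\lie m\oplus\bigoplus_{i\ge1}P_i$ into an iterated twisted semi-direct product. The outer action of $\lie d$ on $L$ extends to $\lie m$. The $P_i$ span an abelian ideal, whose differential is that of the cone of the unit map $H\to\QQ\to\Theta_1$. On it $\lie d$ acts through $H$, and $\lie m$ acts through its quotient $\Theta_1\otimes V$, viewed as maps $H^{>0}\to\Theta_1$.

The signs are fixed by the following description. An element of degree $-1$ with coefficients in a cdga $S$ consists of a derivation $\theta$ of $S\otimes C$, a map of graded $S$-algebras $\alpha\colon S\otimes C\to S\otimes\Omega^*(A)$, and elements $(c_i,b_i)\in(S\otimes P)^{4i}$. The components of its curvature are the left-hand sides of the equations
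\begin{equation}\label{eq:MC}
 (d+\theta)^2=0,\quad d\alpha-\alpha(d+\theta)=0,\quad (d+\theta)c_i=0,\quad \alpha(c_i)-db_i=\lambda_i,
\end{equation}
the first two being evaluated on generators. They are at most quadratic because $c_i\in S\otimes H$. The operator $(c,b)\mapsto((d+\theta)c,\alpha(c)-db)$ squares to the action of the curvature of $(\theta,\alpha)$, which says that $P$ is indeed a dg module.

Let $\lie n=(\lie m\oplus\bigoplus_iP_i)^\pi$. The element $\mu=(\alpha_0,(\ell_i,0)_i)\in\lie n_{-1}$ solves \eqref{eq:MC} with $\theta=0$. Its curvature $(0,\lambda_i)_i$ is central. Thus $(\lie d^\pi\ltimes\lie n)^\mu$ is a dg Lie algebra, and translation by $\mu$ identifies its Maurer--Cartan elements with the invariant solutions of \eqref{eq:MC}. With its twisted differential, $P$ has cohomology $H^*(X,A)$.

Let $\cG$ be the algebraic group of triples $(\phi,\vartheta,\beta)\in\Aut(L)\times F$ with $\phi g=\vartheta(g)\phi$ for all $g\in\pi$. Its Lie algebra is $\lie d_0^\pi$. It acts on $\lie d^\pi\ltimes\lie n$ and fixes the $\lambda_i$. Hence $\cG\ltimes\exp\lie n_0$ acts on the solutions of \eqref{eq:MC} in $\lie n_{-1}$, the second factor by gauge transformations. Let $G$ be the stabilizer of $\mu$, let $\bar G$ be its image in $\cG$, and let $U$ be the unipotent radical of $\bar G$. Then $\bar G(\QQ)$ is the stabilizer of the gauge orbit of $\mu$, and $\Lie G$ consists of the $0$-cycles of $(\lie d^\pi\ltimes\lie n)^\mu$. Boundaries in $\lie d^\pi$ lift to boundaries, so $\bar G$ contains the normal unipotent subgroup $\exp\lie i^\pi$. Therefore $\exp\lie i^\pi\subseteq U$.

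Choose a Levi subgroup $\hat R\subseteq G$. It and its image in $\cG$ are Levi subgroups of the same group $\hat R\cdot\exp\lie n_0$, so they are conjugate under $\exp\lie n_0$. After replacing $\mu$ by a gauge equivalent solution, we may therefore assume that $\hat R\subseteq\cG$. Then $\bar G=U\rtimes\hat R$.

\begin{definition}\label{def:t}
Let $\lie d_U\subseteq\lie d^\pi$ be the dg Lie subalgebra that is $\Lie U$ in degree $0$ and agrees with $\lie d^\pi$ in positive degrees. We define
\[ \lie t=\tau_{\ge0}\bigl((\lie d_U\ltimes\lie n)^\mu\bigr). \]
\end{definition}

This dg Lie algebra is of finite type, and $\hat R$ acts algebraically on it. It is nilpotent, because $\lie t_0$ is the Lie algebra of the unipotent radical of $G$, which acts algebraically on each $\lie t_k$.

\subsection{The model}

We consider $\pi$-spaces up to equivariant maps that are underlying weak equivalences. The group $F$ acts on three $\infty$-groupoids: that of $\pi$-spaces $X'$, that of $\pi$-spaces under $A$, and that of factorizations $A\to X'\to K$ of $\lambda$. In their homotopy orbits, let
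\[ B_0^\QQ\longleftarrow B^\QQ\longleftarrow T^\QQ \]
be the components of $X_\QQ$. Let $B_0\leftarrow B$ be the components of $X$ in the first two. Thus $B$ is the classifying space of the self-equivalences of $M$ relative to $\partial M$ together with a lift to $X$, and $B\to B\aut_\partial(M)$ has fiber $B\pi$. The base component of the fiber of $T^\QQ\to B^\QQ$ is the component of $\ell$ in the relative mapping space $\map_\partial(M,K)$.

\begin{lemma}\label{lem:B0}
We have $\pi_1B_0^\QQ=\cG(\QQ)/\exp\lie i^\pi$, and the covering that belongs to the image of $U(\QQ)$ is $\nerve{\lie d_U}$.
\end{lemma}

\begin{proof}
The components of $\aut(X_\QQ)$ are simple rational spaces. If the finite group $\pi$ acts on such a space, the homotopy fixed points are non-empty and connected, and their homotopy groups are the invariants. We apply this to the actions $\phi\mapsto\vartheta(g)\phi g^{-1}$. By Proposition~\ref{prop:classical}, $\pi_1B_0^\QQ$ consists of triples $([\phi],\vartheta,\beta)$ with $[\phi]\in\Aut(L)/\exp\lie i$ invariant. Such a class has an invariant representative, since $H^1(\pi;\exp\lie i)$ is trivial. This gives the first claim. We also get $\pi_{k+1}B_0^\QQ=H_k(\lie d)^\pi$ for $k\ge1$. The fibration of $\pi$-spaces $\nerve{\lie d_U\ltimes L}\to\nerve{\lie d_U}$ is classified by a map that induces this identification, and its monodromy is the exponential map. This gives the second claim.
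\end{proof}

\begin{proposition}\label{prop:model}
There is a weak equivalence $\nerve{\lie t}_{h\hat R(\QQ)}\to T^\QQ$. Moreover, the covering $B^\QQ_U$ of $B^\QQ$ that belongs to the preimage of $U(\QQ)/\exp\lie i^\pi$ is nilpotent.
\end{proposition}

\begin{proof}
Let $S$ be the simplicial set of solutions of \eqref{eq:MC} in $(\lie d_U\ltimes\lie n)\otimes\Omega_\bullet$. Let $\tilde E\to S$ be the pullback of $\nerve{\lie d_U\ltimes L}\to\nerve{\lie d_U}$. An $m$-simplex of $\tilde E$ over $(\theta,\alpha,c,b)$ is a map of $\Omega_m$-cdgas $(\Omega_m\otimes C,d+\theta)\to\Omega_m$. By \eqref{eq:MC}, $\alpha$ defines an equivariant map $S\times A\to\tilde E$ over $S$. The $c_i$ define an invariant map $\tilde E\to K$, and the $b_i$ define a homotopy from its restriction to $\lambda$. So we have a family of factorizations over $S$.

Let $\cZ$ be the fiber of $S\to\nerve{\lie d_U}$. We claim that the family identifies $\cZ$ with the space of all factorizations $A\to X_\QQ\to K$ of $\lambda$. Consider first the map $\nerve{\lie m^\pi}\to\map^\pi(A,X_\QQ)$. Filter $L$ by bracket length, as in \cite[\S6]{Ber15}. Both sides become limits of towers of principal fibrations. On the layers and their deloopings the map comes from the quasi-isomorphisms
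\[ (\Theta_r\otimes\mathbb L^rV)^\pi\longrightarrow(\Omega^*(A)\otimes\mathbb L^rV)^\pi, \]
so it is a weak equivalence. Over a given $\alpha$, the solutions $(c,b)$ map to the space of extensions of $\lambda$ over $X_\QQ$. This is a weak equivalence because $H\to\Omega^*(X_\QQ)$ and $\Theta_1\to\Omega^*(A)$ are equivariant quasi-isomorphisms. The claim follows.

By the claim and Lemma~\ref{lem:B0}, the component $\nerve{\lie t}$ of $S$ is the covering of $T^\QQ$ that belongs to the preimage of $U(\QQ)/\exp\lie i^\pi$. In the same way $B_U^\QQ$ is a component of $\nerve{\lie d_U\ltimes\lie m^\pi}$, hence nilpotent. The image of $\pi_1T^\QQ$ in $\pi_1B_0^\QQ$ is the stabilizer of $[\mu]\in\pi_0\cZ$, namely $\bar G(\QQ)/\exp\lie i^\pi$. So $\nerve{\lie t}$ is a normal covering of $T^\QQ$ with group $\bar G(\QQ)/U(\QQ)$.

Finally, the family over $\nerve{\lie t}$ is $\pi\rtimes\hat R(\QQ)$-equivariant. Its classifying map thus extends over $\nerve{\lie t}_{h\hat R(\QQ)}$, and the extension induces the isomorphism $\hat R(\QQ)\to\bar G(\QQ)/U(\QQ)$ on deck transformation groups.
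\end{proof}

\subsection{Arithmeticity}

\begin{lemma}\label{lem:arith}
The map $B_0\to B_0^\QQ$ is a rationalization on $\pi_k$ for $k\ge2$. On $\pi_1$ it has finite kernel and arithmetic image.
\end{lemma}

\begin{proof}
This is essentially in \cite{Tri}; we include an argument. All but the last assertion follow from Lemma~\ref{lem:finite} applied to $\map^\pi(X,X)$. Let $\mathcal E=\pi_0\aut(X)$. By Proposition~\ref{prop:classical}(2), the centralizer $\mathcal E^\pi$ has finite index in the preimage of the centralizer of $\pi$ in $\pi_0\aut(X_\QQ)$, so its image there is arithmetic. It remains to show that the equivariant self-equivalences realize a subgroup of finite index in $\mathcal E^\pi$. Replacing $X$ by a Postnikov section $X'$ above degree $d$ changes neither group. The fiber of
\[ \map(B\pi,B\aut X')\longrightarrow\map(B\pi,B\mathcal E) \]
has finitely many components, because the groups $H^k(\pi;\pi_kB\aut X')$ for $k\ge2$ are finite and almost all zero. The long exact sequence gives the result.
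\end{proof}

Let $\Delta\subseteq\pi_1B$ be the stabilizer of $[\ell]\in\pi_0\map_\partial(M,K)$. It is the preimage of the image of $\pi_1T^\QQ\to\pi_1B^\QQ$, so it maps to $\bar G(\QQ)/U(\QQ)=\hat R(\QQ)$. Let $B_U$ be the covering of $B$ that belongs to the preimage of $\pi_1B_U^\QQ$.

\begin{proposition}\label{prop:arith}
The image of $\Delta$ in $\hat R(\QQ)$ is arithmetic, and $B_U\to B_U^\QQ$ is tame.
\end{proposition}

\begin{proof}
Lift $\ell$ to $K_\ZZ=\prod K(\frac1m\ZZ,4i)$ for a suitable $m$. Let $\cZ_\ZZ$ be the space of factorizations $A\to X\to K_\ZZ$ of the restriction of this lift. It is a homotopy fiber of
\[ \map^\pi(A,X)\times\map(M,K_\ZZ)\longrightarrow\map(\partial M,K_\ZZ), \]
so $\pi_0\cZ_\ZZ\to\pi_0\cZ$ is finite-to-one by Lemma~\ref{lem:finite}. The preimage of $\bar G(\QQ)/\exp\lie i^\pi$ in $\pi_1B_0$ has arithmetic image in $\hat R(\QQ)$ by Lemma~\ref{lem:arith}. It permutes the finitely many components of $\cZ_\ZZ$ over $[\mu]$, and the stabilizer of the base component lies in the image of $\Delta$. This proves the first claim.

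For the second, apply Lemma~\ref{lem:tame}(2) over the corresponding coverings of $B_0$ and $B_0^\QQ$. The map of bases is tame by Lemma~\ref{lem:arith}. The fibers are unions of components of $\map^\pi(A,X)$ and $\map^\pi(A,X_\QQ)$, so Lemma~\ref{lem:finite} supplies the other two hypotheses.
\end{proof}

\section{Equivariant models for block diffeomorphisms}\label{sec:block}

In this section we prove Theorem~\ref{A}. Let $\hat Y$ be the pullback of $Y$ along $B\to B\aut_\partial(M)$, so that $\hat Y\to Y$ has fiber $B\pi$. Represent $\cL(T_v)$ by a map $DE\to K$ that agrees with $\ell\circ\mathrm{pr}$ on $Y\times M$, and restrict it to $E$. On a fiber this restriction is homotopic to $\ell$ relative to the boundary, because both have double $\cL(DM)$. We obtain a map $\hat Y\to T^\QQ$ covering $B\to B^\QQ$. Let $\hat\Gamma$ be the image of $\pi_1\hat Y$ in $\hat R(\QQ)$, and let $\hat Y_u$ be the covering that belongs to the kernel.

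\subsection{The mapping class group}

Let $\Delta^1\subseteq\Delta$ and $\cG^1\subseteq\cG$ be the kernels of the maps to $F$. They act on the $\QQ\pi$-modules $H_j(X)$. The alternating product of the reduced norms is a homomorphism $\nu$ from either group to the units of the center of $\QQ\pi$. On $\cG^1$ it is a morphism to an algebraic torus, so it is trivial on $U$.

\begin{proposition}\label{prop:mcg}
The image of $\pi_1\hat Y$ in $\Delta$ is commensurable with $\ker(\nu|_{\Delta^1})$.
\end{proposition}

\begin{proof}
The torsion of a self-equivalence of the cellular chain complex of $X$ defines a homomorphism $\Delta^1\to K_1(\ZZ\pi)$. Since $\QQ\pi$ is semi-simple, its composite with the reduced norm is $\nu$. The kernel $SK_1(\ZZ\pi)$ of the reduced norm is finite \cite{Oli}, and so is the image of $\pm\pi$. Hence $\ker\nu$ is commensurable with the group $\Delta^s\subseteq\Delta^1$ of simple self-equivalences. Diffeomorphisms are simple, so it suffices to show that the $\Delta^s$-orbit of $[\mathrm{id}]\in\cS_0$ is finite.

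An element $f\in\Delta^s$ preserves $\cL(DM)$ when extended by the identity, so $\eta(f)=0$. The orbit in $\cN_0$ is therefore finite. Passing to a subgroup of finite index, we may assume that $f$ is normally bordant to the identity by some $N\to M\times I$. Then $[f]=x\cdot[\mathrm{id}]$, where $x$ is the surgery obstruction of $N$. The lift of $f$ is equivariant and is the identity on $A$. So the boundary of the induced covering $\tilde N$ is equivariantly identified with $\partial(X\times I)$. Glue in $X\times I$. By (S1), (S2) and (S4), the multisignature of $x$ lies in $\Lambda_1^0$.

By \eqref{eq:hirz} and (S4), the image of $\cN_1$ has finite index in the group of all $x$ with this property. That image acts trivially on $[\mathrm{id}]$, so the orbit is finite.
\end{proof}

\begin{corollary}\label{cor:Gamma}
The image of $\pi_1\hat Y_u$ has finite index in the kernel of $\Delta\to\hat R(\QQ)$. The Zariski closure of $\hat\Gamma$ is reductive, and $\hat\Gamma$ is arithmetic in it.
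\end{corollary}

\begin{proof}
The kernel lies in $\ker(\nu|_{\Delta^1})$, which gives the first claim. By Propositions~\ref{prop:arith} and~\ref{prop:mcg}, $\hat\Gamma$ is commensurable with an arithmetic subgroup of $R_1=\hat R\cap\ker\nu$. The group $R_1$ is reductive, being normal in $\hat R\cap\cG^1$. The group $R_1(\QQ)$ commensurates $\hat\Gamma$, so it normalizes the identity component of the Zariski closure. Rational points are dense in a connected group, so this component is normal in the identity component of $R_1$. It is therefore reductive, and its intersection with $\hat\Gamma$ is arithmetic.
\end{proof}

An element $g\in\pi$ gives an element $j(g)\in\cG$, acting by $g$ on $L$ and $A$ and by conjugation on $\pi$. The finite normal subgroup $j(\pi)$ acts trivially on $\lie d^\pi\ltimes\lie n$. It lies in every Levi subgroup of $G$, and it is the image of $\pi\to\pi_1\hat Y\to\hat\Gamma$.

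\begin{definition}
We put $\Gamma=\hat\Gamma/j(\pi)$, and let $R$ be its Zariski closure in $\hat R/j(\pi)$.
\end{definition}

Thus $\Gamma$ is a quotient of $\pi_1Y$ and an arithmetic subgroup of the reductive group $R$, which acts on $\lie t$. The group $\hat R$ acts on $H^d(X,A)$ by a character $\epsilon$, which takes values $\pm1$ on $\hat\Gamma$. We let $\hat\Gamma$ act on $\Lambda_k$ by $\epsilon\cdot\vartheta_*$. This is trivial on $j(\pi)$, and it extends to an action of $R$ through a finite quotient.

\subsection{The classes \texorpdfstring{$\kappa$ and $\sigma$}{kappa and sigma}}

Write $T=\nerve{\lie t}_{h\hat\Gamma}$. By Proposition~\ref{prop:model} it is a covering of $T^\QQ$, and $\hat Y$ lifts to it. A superscript $\circ$ will denote the finite normal covering, or subgroup, on which $\epsilon$ and the map to $F$ are trivial.

The complex $P$ vanishes above degree $d$. If $M$ is orientable, evaluation on its fundamental class defines a chain map $\int\colon P^\pi\to\QQ$ of degree $-d$. If not, put $\int=0$.

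\begin{definition}
Let $\kappa\colon\lie t\to\lie z$ be the sum, over all $i$ with $4i>d$, of the projection to $P_i^\pi$ followed by $p\mapsto(\int p)\,\reg\in\Lambda^0_{4i-d}$. Let $\lie g=\tau_{\ge0}(\lie t\oplus s^{-1}\lie z)$ be its homotopy fiber, in which $s^{-1}\lie z$ is central.
\end{definition}

For $4i>d$ the element $\mu$ has no component in $P_i$, so $\kappa$ is a chain map. It vanishes on brackets: elements of $\lie t$ of positive degree lower the degree in $P$, and those of degree zero act nilpotently, hence trivially, on the line $H^d(P)$. So $\kappa$ is an $R$-equivariant morphism, and $\lie g$ is nilpotent of finite type. As $\kappa$ is surjective on $H_0$, the homotopy fiber of $\nerve\kappa$ is connected and equivalent to $\nerve{\lie g}$. The components of $\kappa$ are closed forms $\kappa_k\in\Omega^k(T;\Lambda_k^0)$. By construction $\kappa_{4i-d}$ is $\reg$ times the integral over $M$ of the relative cocycle $(c_i,b_i)$.

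Now let $d=2n$. The image $\bar H$ of $H^n(X,A;\RR)\to H^n(X;\RR)$ carries a non-degenerate form, which $\pi\rtimes\pi_1T$ preserves up to sign. Choose a maximal invariant isotropic subspace $J$. Every subrepresentation of $J^\perp/J$ is non-degenerate, so $J^\perp/J$ is semi-simple. The normal subgroup $\pi_1\nerve{\lie t}$ acts unipotently on it, hence trivially. So $\pi\rtimes\hat\Gamma$ acts on $J^\perp/J$.

\begin{definition}
For $k\ge1$, the homomorphism $W\mapsto\sign_\pi(W;J^\perp/J)$ on framed bordism defines a class in $H^k(\hat\Gamma^\circ;\Lambda_k)$. It is invariant under $\hat\Gamma$, since conjugation only twists the $\pi$-action by $\vartheta$ and the form by $\epsilon$. We denote the corresponding class by
\[ \sigma_k\in H^k(\hat\Gamma;\Lambda_k)=H^k(\Gamma;\Lambda_k). \]
For odd $d$ we put $\sigma_k=0$.
\end{definition}

\begin{lemma}\label{lem:FST}
Let $W\to T^\circ$ be a map from a closed stably framed manifold of dimension $k\ge1$. Then $\sign_\pi(\tilde E_W,W\times A)=\langle\sigma_k,W\rangle$. If the map lifts to $\hat Y^\circ$, this also equals $\langle\kappa_k,W\rangle$.
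\end{lemma}

\begin{proof}
Glue in $W\times X$, which has multisignature zero. The result is a fibration over $W$ whose fiber is rationally the double $DX$. By (S1) and (S3) the multisignature is zero for odd $d$, and is $\sign_\pi(W;H^n(DX;\RR))$ for $d=2n$. The image $J_0\subseteq H^n(DX;\RR)$ of the Mayer--Vietoris boundary is invariant and isotropic, and $J_0^\perp/J_0$ is the orthogonal sum of $\bar H$ and a constant system. The constant system contributes zero, so (S3) gives the first claim.

If the map lifts, the glued space is rationally the $\pi$-covering of the closed manifold $DE_W$. By (S2) and Hirzebruch's theorem, its multisignature is $\langle\cL_i(T_v),[DE_W]\rangle\,\reg$ with $4i=d+k$. As $\ell_i$ and $\lambda_i$ are zero, $\cL_i(T_v)$ is the extension by zero of $(c_i,b_i)$. This gives the second claim.
\end{proof}

\subsection{The pullback square}

The next lemma chooses the homotopy in Theorem~\ref{A}. We replace $\hat Y\to T$ by an inclusion. Let $(W,\partial W)\to(T^\circ,\hat Y^\circ)$ be a map from a stably framed $k$-manifold. Then $\tilde E_W$ is a rational Poincar\'e pair. Its boundary is represented by a closed $(\pi,w)$-manifold $Z_W$, the union of $W\times A$ and the $\pi$-covering of the block bundle over $\partial W$.

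\begin{lemma}\label{lem:relative}
For $k\ge1$ there is a class $s_k\in H^k(T,\hat Y;\lie z_{k-1})$ that maps to $\kappa_k-\sigma_k$ and, for $k\ge2$, satisfies
\begin{equation}\label{eq:rho}
 \langle s_k,W\rangle\equiv\rho(Z_W)-\sign_\pi(\tilde E_W)\pmod{\Lambda_k^0}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $d+k$ is even. Suppose that $W$ is null-bordant, so that $\partial W_1=W\cup W'$ with $W'$ mapping to $\hat Y^\circ$. The boundary of the rational Poincar\'e pair $\tilde E_{W_1}$ is the union of $\tilde E_W$ and a $(\pi,w)$-manifold with boundary $-Z_W$, made of $W_1\times A$ and the covering of the block bundle over $W'$. By (S1) the right-hand side of \eqref{eq:rho} vanishes. It thus defines a class in $H^k(T^\circ,\hat Y^\circ;\widetilde\Lambda_k)$.

A deck transformation only twists the $\pi$-action by $\vartheta$ and the orientation by $\epsilon$, so the class descends to $(T,\hat Y)$. For closed $W$ we have $Z_W=\partial(W\times X)$ and so $\rho(Z_W)=0$. By Lemma~\ref{lem:FST} the class maps to $-\tilde\sigma_k$.

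Split $\Lambda_k=\Lambda^0_k\oplus\widetilde\Lambda_k$ equivariantly. We take this class as the second component of $s_k$ when $k\ge2$. By Lemma~\ref{lem:FST}, $\kappa_k-\sigma_k$ vanishes on $\hat Y$, and we choose any lift of its first component.
\end{proof}

Represent the $\sigma_k$ by $\Gamma$-invariant closed forms on $E\Gamma$, with sum $\sigma$. Let $Y_\sigma$ be the quotient by $\Gamma$ of the simplicial set of triples
\begin{equation}\label{eq:pullback}
 (e,x,y)\in E\Gamma\times\nerve{\lie t}\times\bigoplus_k\Omega^{k-1}_\bullet\otimes\lie z_{k-1}\qquad\text{with}\qquad dy=\kappa(x)-e^*\sigma .
\end{equation}
The map $d$ from $(k-1)$-forms to closed $k$-forms is a path fibration. So $Y_\sigma$ is the homotopy pullback in Theorem~\ref{A}. Its fiber over $B\Gamma$ is $\nerve{\lie g}$, and for $\sigma=0$ we get $Y_0\simeq\nerve{\lie g}_{h\Gamma}$.

\begin{theorem}\label{thm:main}
There is a rational equivalence $Y\to Y_\sigma$ over $B\Gamma$.
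\end{theorem}

\begin{proof}
Represent $s_k$ by a relative cocycle $(\kappa_k-\sigma_k,y_k)$, where $y_k$ is a primitive of $\kappa_k-\sigma_k$ on $\hat Y$. The $y_k$ lift $\hat Y\to T$ to the pullback of $Y_\sigma$ to $B\hat\Gamma$. Passing to coverings gives a square
\[
\begin{tikzcd}
 \hat Y_u\rar\dar&\nerve{\lie g}\dar\\
 B_U\rar&B_U^\QQ .
\end{tikzcd}
\]
Let $\cS\to\cS'$ be the induced map on the base components of the vertical fibers. Then $\pi_k\cS=\cS_k$. The space $\cS'$ is a component of the fiber of the linear map $\kappa$ from $\mathcal K=\map_\partial(M,K)$ to $\nerve{\lie z}$. For $k\ge1$ consider the diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
 \cN_{k+1}\rar\dar{\eta}&L^s_{d+k+1}(\ZZ\pi,w)\rar\dar&\cS_k\rar\dar&\cN_k\rar\dar{\eta}&L^s_{d+k}(\ZZ\pi,w)\dar\\
 \pi_{k+1}\mathcal K\rar&\Lambda_{k+1}\rar&\pi_k\cS'\rar&\pi_k\mathcal K\rar&\Lambda_k ,
\end{tikzcd}
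\]
where $\pi_k\mathcal K=\bigoplus_iH^{4i-k}(M,\partial M)$.

The outer squares commute by \eqref{eq:hirz}. An element of $\cS_k$ is a fiber homotopically trivialized block bundle over $S^k$. Its image in $\pi_k\mathcal K$ is detected in $H^*(DM\times S^k)$, where it is $\cL(DE_{S^k})-\cL(DM)$. This is $\eta$ of its normal invariant, so the third square commutes.

For the second square, let $x$ be an element of the $L$-group. By Wall realization, its image in $\cS_k$ is joined to the identity by a normal bordism with obstruction $x$. Its image in $\pi_k\mathcal K$ is zero. A null-homotopy gives a map $W=(D^{k+1},S^k)\to(\mathcal K,\cS)$, and the image in $\pi_k\cS'$ is, up to a universal sign, that of $\langle s_{k+1},W\rangle$. The subspace $\Lambda_{k+1}^0$ is the image of $\pi_{k+1}\mathcal K$, so it is enough to evaluate \eqref{eq:rho}. Here $\tilde E_W$ is rationally $X\times D^{k+1}$, which has zero intersection form. The manifold $Z_W$ bounds the union of $X\times D^{k+1}$ and the $\pi$-covering of the normal bordism, whose multisignature is that of $\pm x$. So the second square commutes up to sign.

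The four outer vertical maps are rational isomorphisms of abelian groups. By Lemma~\ref{lem:tame}(1), $\cS\to\cS'$ is tame. The map $B_U\to B_U^\QQ$ is tame by Proposition~\ref{prop:arith}. The preimage in $\pi_1B_U$ of the image of $\pi_1\nerve{\lie g}$ lies in the kernel of $\Delta\to\hat R(\QQ)$. So Corollary~\ref{cor:Gamma} and Lemma~\ref{lem:tame}(2) show that $\hat Y_u\to\nerve{\lie g}$ is tame.

It remains to descend to $Y$. The fiber of $\hat Y\to Y$ is $B\pi$, and the constant maps give an equivalence $\nerve{\lie g}\simeq\map(B\pi,\nerve{\lie g})$. Hence $\hat Y\to Y_\sigma$ factors through $Y$ over $B\Gamma$. The map $\hat Y_u\to Y_u$ has fiber $B\ker j$, so $Y_u\to\nerve{\lie g}$ is tame as well. Now apply Lemma~\ref{lem:tame}(3).
\end{proof}

For odd $d$ the space $Y_\sigma$ is $\nerve{\lie g}_{h\Gamma}$. For even $d$ we obtain the following cdga model.

\begin{corollary}\label{cor:forms}
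Let $d$ be even and let $Q$ be a commutative $\QQ$-algebra with a $\Gamma$-action. There is a quasi-isomorphism of $\Omega^*(B\Gamma;Q)$-algebras
\[ \bigl(\Omega^*(B\Gamma;Q\otimes\CE(\lie g)),\,d+\iota_\sigma\bigr)\longrightarrow\Omega^*(Y;Q). \]
Here $\iota_\sigma$ is the derivation that sends the generators dual to $s^{-1}\lie z$ to the components of $-\sigma$ and kills the other generators.
\end{corollary}

\begin{proof}
Evaluating the generators on $x$ and $y$ in \eqref{eq:pullback} gives a cdga map from the left-hand side to $\Omega^*(Y_\sigma;Q)$. Over a single simplex of $B\Gamma$, both sides compute $H^*(\nerve{\lie g};Q)$. Induction over skeleta shows that the map is a quasi-isomorphism. Now use Theorem~\ref{thm:main}.
\end{proof}

\section{Removing the twist}\label{sec:split}

In this section we decide when $Y_\sigma$ is equivalent to an untwisted model, and give examples where it is not.

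\subsection{The criterion}

\begin{lemma}\label{lem:orientation}
Let $M$ be orientable. The orientation class extends if and only if there is a cocycle $u\in\CE(\lie g;P^\pi)$ of total degree $d$ with $\int u=1$. In that case $u$ can be chosen so that $\Gamma$ acts on it by $\epsilon$.
\end{lemma}

\begin{proof}
The construction in Proposition~\ref{prop:model} maps $\CE(\lie g;P)$ to the relative forms on $(\tilde E,\nerve{\lie g}\times A)$, compatibly with restriction to a fiber. This is a quasi-isomorphism by the Serre spectral sequence. Its $\pi$-invariants compute $H^*(E_u,\partial E_u)$, because $\hat Y_u$ maps by rational equivalences to $Y_u$ and to $\nerve{\lie g}$ and the monodromy is unipotent. The last claim holds because $R$ is reductive.
\end{proof}

\begin{theorem}\label{thm:split}
If condition (a) or (b) of Theorem~\ref{B} holds, then $Y_\sigma\simeq\nerve{\lie g}_{h\Gamma}$ over $B\Gamma$. Conversely, if $M$ is split, then (a) or (b) holds.
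\end{theorem}

\begin{proof}
In case (a) we take $\sigma=0$. This covers odd $d$, so let $d$ be even from now on. In case (b) we take $\sigma_k$ with values in $\Lambda_k^0$, and choose $u$ as in Lemma~\ref{lem:orientation}. A simplex $(x,y)$ of $\nerve{\lie g}$ evaluates $u$ to an element $u(x,y)\in\Omega_\bullet\otimes P^\pi$ that is a cocycle for the differential twisted by $x$. Consider
\[ (e,x,y)\longmapsto\Bigl(e,\ x+\sum_k e^*\sigma_k\cdot u(x,y),\ y\Bigr), \]
where the $k$-th summand is placed in $P_i$ with $4i=d+k$. The new middle entry is again a Maurer--Cartan element, and its image under $\kappa$ is $\kappa(x)+e^*\sigma$. The formula is equivariant, so it defines a map $Y_0\to Y_\sigma$ over $B\Gamma$. This is the identity over the base vertex, hence a weak equivalence.

Conversely, let $Y\to\nerve{\lie h}_{h\Gamma}$ exhibit $M$ as split. The target has a section over $B\Gamma$, so $H^*(\Gamma;\widetilde\Lambda_k)\to H^*(Y;\widetilde\Lambda_k)$ is injective. On $Y$ we have $\sigma_k=\kappa_k$, which has values in $\Lambda_k^0$. Hence all $\tilde\sigma_k$ vanish. Suppose that (a) fails, and let $k$ be minimal with $\sigma_k\ne0$. Then $M$ is orientable and $d+k=4i$ for some $i$. We must show that the orientation class extends.

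We may replace $\Gamma$ by a subgroup of finite index that acts trivially on $\lie z$, and $Y$ by the corresponding covering. This preserves $Y_u$, semi-simplicity, and the non-vanishing of $\sigma_k$. Choose the forms $\sigma_j$ to have values in $\Lambda_j^0$ and to be zero for $j<k$. Then $\iota_\sigma=\sum_{j\ge k}\sigma_j\partial_j$, where we view $\sigma_j$ as a scalar form and $\partial_j$ is, up to sign, contraction with the central element $z_j=s^{-1}\reg\in\lie g_{j-2}$. Write $C'=\CE(\lie g)$.

\emph{Step 1: $\partial_k$ is a boundary in $\Der C'$.}
Let $\cO$ be the space of matrix coefficients of finite-dimensional semi-simple rational representations of $\Gamma$. By Chevalley's theorem on tensor products it is an algebra, and $\cO^\Gamma=\QQ$. For each such representation $Q$, the coaction gives an isomorphism of $\cO\otimes Q$ with the same space on which $\Gamma$ acts only through $\cO$. These isomorphisms are natural and compatible with tensor products.

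Put $\mathcal A=\Omega^*(B\Gamma;\cO)$. Apply Corollary~\ref{cor:forms}, and its untwisted version for $\lie h$. It follows that $(\mathcal A\otimes C',d+\iota_\sigma)$ and $\mathcal A\otimes\CE(\lie h)$ are weakly equivalent $\mathcal A$-algebras. Since $H^0\mathcal A=\QQ$, there is a quasi-isomorphic subalgebra $\cM\subseteq\mathcal A$ with $\cM^0=\QQ$ that contains everything of degree at least $2$, in particular the $\sigma_j$. We may replace $\mathcal A$ by $\cM$.

Both algebras are now relative Sullivan algebras over $\cM$. Reducing modulo $\cM^{>0}$ shows that $C'\simeq\CE(\lie h)$. Hence there is a map of $\cM$-algebras
\[ \Phi\colon(\cM\otimes C',d+\iota_\sigma)\longrightarrow(\cM\otimes C',d) \]
whose reduction is homotopic to the identity of $C'$. By lifting this homotopy along the surjection $\cM\otimes C'\to C'$, we arrange that the reduction is the identity. Then $\Phi-\mathrm{id}$ raises the $\cM$-degree. So $\Phi=\exp\psi$ for an $\cM$-linear derivation $\psi$ of total degree zero that raises the $\cM$-degree. The equation $d+\iota_\sigma=\Phi^{-1}d\Phi$ reads
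\[ \iota_\sigma=\sum_{r\ge0}\frac{(-\mathrm{ad}\,\psi)^r}{(r+1)!}\,[d,\psi]. \]
The operator on the right is invertible, and it is the identity up to terms that raise the $\cM$-degree. Thus $[d,\psi]\equiv\sigma_k\partial_k$ modulo derivations with values in $\cM^{>k}\otimes C'$.

The constants are a direct summand of $\cO$, so $\sigma_k$ is non-zero in $H^k(\cM)$. Choose a linear form $\varphi$ on $\cM^k$ that kills boundaries and has $\varphi(\sigma_k)=1$, and extend it by zero. Then $\psi'=(\varphi\otimes\mathrm{id})\circ\psi|_{C'}$ is a derivation of $C'$ with $[d,\psi']=\partial_k$.

\emph{Step 2: construction of $u$.}
Let $\lie v=P_i^\pi\oplus\QQ z_k$. Since $k\ge2$, all of $P_i^\pi$ lies in $\lie g$, and $\lie v$ is an abelian dg ideal. As $\mu$ has no component in $P_i$, it has a complementary dg subalgebra $\lie g'$, so $\lie g=\lie g'\ltimes\lie v$. Restrict a derivation of $C'$ to the generators dual to $\lie v$, and project its values to $\CE(\lie g')$. Up to a shift, this defines a chain map $\Der C'\to\CE(\lie g';\lie v)$, because the differential of those generators is linear in them. It sends $\partial_k$ to the constant cochain $\pm z_k$.

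By Step 1, $z_k$ is a coboundary. For degree reasons a primitive has no component in $\CE(\lie g')\otimes z_k$. So, up to sign, it is a cocycle $u\in\CE(\lie g';P^\pi)$ of degree $d$ with $\int u=1$. Pull it back along $\lie g\to\lie g'$ and apply Lemma~\ref{lem:orientation}.
\end{proof}

\begin{corollary}\label{cor:cases}
In each case of Corollary~\ref{C} there is a rational equivalence $Y\to\nerve{\lie g}_{h\Gamma}$ over $B\Gamma$, and $H^*(Y)\cong H^*(\Gamma;\HCE(\lie g))$ as graded algebras.
\end{corollary}

\begin{proof}
For odd $d$, condition (a) holds. If $\pi=1$, then $\widetilde\Lambda_k=0$, so for (b) we only have to extend the orientation class. If $\partial M\neq\emptyset$, it is the coboundary of a class on $\partial M$, and $\partial E_u=Y_u\times\partial M$. If $M$ is closed, we use a monomial in the Pontryagin classes of $T_v$, or the fiberwise Euler class of \cite[\S3]{HLLR}. Now apply Theorems~\ref{thm:main} and~\ref{thm:split} and Proposition~\ref{prop:BZ}.
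\end{proof}

\subsection{Manifolds that are not split}

Let $d=2n\ge6$, and let $k\in\{2,4\}$ be such that $4\mid d+k$. Let $S_g$ be $\mathrm{Sp}_{2g}$ for odd $n$ and $\mathrm{SO}_{g,g}$ for even $n$. For an arithmetic subgroup $\Gamma'\subseteq S_g(\QQ)$, let $\varsigma\in H^k(\Gamma')$ be the signature class of the standard representation. By Meyer's formula \cite[\S2]{RW}, it is a non-zero multiple of the first Chern class of the associated complex bundle, respectively of the first Pontryagin class of a maximal positive subbundle. By Borel's theorem \cite{Bor} this is a polynomial generator of the stable cohomology. In particular $\varsigma^2\ne0$ for large $g$, for every $\Gamma'$.

\begin{lemma}\label{lem:nonzero}
Suppose that $S_g$ is a subgroup of $\cG^1$ that fixes $\mu$. Suppose also that, as an $S_g$-representation, $\bar H$ is the orthogonal sum of a trivial representation and a standard representation on which $\pi$ acts trivially. For large $g$ we then have $\sigma_k^2\ne0$ if $\pi=1$, and $\tilde\sigma_k\ne0$ if $\pi\ne1$.
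\end{lemma}

\begin{proof}
The class $\sigma_k$ does not depend on the Levi subgroup, so we may assume $S_g\subseteq\hat R$. The semi-simple group $S_g$ lies in $\ker\nu$. By Propositions~\ref{prop:arith} and~\ref{prop:mcg}, $\Gamma'=\hat\Gamma\cap S_g(\QQ)$ is arithmetic in $S_g$. By (S3), $\sigma_k$ restricts on $\Gamma'$ to $\varsigma\cdot[\RR]$, where $[\RR]\in\Lambda_k$ is the class of the trivial representation. If $\pi\ne1$, this class is not a multiple of $\reg$.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $n\ge3$. For large $g$ the manifold $M_g$ of Theorem~\ref{D} is not split, and for $n\ge5$ the rational Serre spectral sequence of $Y\to B\Gamma$ does not collapse. For every finite group $\pi\ne1$ there are non-split $2n$-manifolds with fundamental group $\pi$, both with empty boundary and with boundary $S^{2n-1}$.
\end{theorem}

\begin{proof}
The Pontryagin classes of $M_g$ vanish, so $\mu=0$. Its Quillen model has generators $V'\oplus\QQ v$, where $\delta V'=0$ and $\delta v=\omega$ is dual to the intersection pairing on $V'$. The group $S_g$ acts on the part of $V'$ that comes from $\#^g(S^n\times S^n)$, and it fixes $\omega$. By Lemma~\ref{lem:nonzero}, $\sigma_k^2\ne0$ for large $g$.

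Next, $M_g$ has a free circle action. Such actions are studied in \cite{Dua,GR}; here is a direct construction. Let
\[ Q=(S^2\times D^{2n-2})\mathbin{\natural}\natural^g(S^{n-1}\times D^{n+1}), \]
and let $Q'\to Q$ be the circle bundle whose Euler class is dual to the first sphere. Then $Q'$ is a stably parallelizable $(2n+1)$-manifold with simply connected boundary. It is homotopy equivalent to
\[ S^3\cup_{S^1}\Bigl(S^1\times\bigvee\nolimits^gS^{n-1}\Bigr)\simeq S^3\vee\bigvee\nolimits^g(S^{n-1}\vee S^n). \]
By general position these spheres embed disjointly, with trivial normal bundles. By the $h$-cobordism theorem $Q'$ is the boundary connected sum of their tubular neighborhoods. Hence $\partial Q'=M_g$.

The Borel construction is a smooth $M_g$-bundle over the simply connected space $BS^1$, so it is pulled back from $Y_u$. Its total space is equivalent to $\partial Q$, which has dimension $2n-1$. Thus the orientation class does not extend, and $M_g$ is not split by Theorem~\ref{thm:split}.

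Now let $n\ge5$. Then $M_g$ is $2$-connected with $H_3(M_g;\ZZ)=\ZZ$. Transgression in $p\colon E\to Y$ defines a class $e\in H^4(Y;H_3(M_g))$ with $p^*e=0$. Since $H^4(BS^1)\to H^4(\partial Q)$ is zero, $e$ is non-zero on $BS^1$. Hence $e^2\in H^8(Y;\QQ)$ has non-zero restriction $\bar e^2$ to $Y_u$. By Lemma~\ref{lem:FST} and the projection formula, on $Y$ we have
\[ e\cdot\sigma_k=e\cdot p_!\cL_i(T_v)=p_!\bigl(p^*e\cdot\cL_i(T_v)\bigr)=0,\qquad 4i=d+k . \]
So $e^2\sigma_k^2=0$ in $H^*(Y;\QQ)$.

On the other hand, $\sigma$ vanishes on the $1$-skeleton of $B\Gamma$, so $H^8(Y_u)=H^8_{\mathrm{CE}}(\lie g)$ as $\Gamma$-representations. This representation is semi-simple, so $\QQ\bar e^2$ is a direct summand. Hence $\sigma_k^2\otimes\bar e^2\in E_2^{2k,8}$ is non-zero. It is a permanent cycle that represents $e^2\sigma_k^2=0$, so it is hit by a differential. The $E_2$-page is finite dimensional in each total degree, so some Betti number of $Y$ is smaller than the formula of Corollary~\ref{C} predicts.

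Finally let $\pi\ne1$. Let $N$ be the boundary of a smooth regular neighborhood in $\RR^{2n+1}$ of a finite $n$-skeleton of $B\pi$, and let $M=N\mathbin{\#}\#^g(S^n\times S^n)$. This manifold is stably parallelizable and has fundamental group $\pi$. Its universal covering $X$ is $(n-1)$-connected. So $L$ again has generators $V'\oplus\QQ v$ with $\delta v=\omega$, where now $V'=s^{-1}H_n(X)$, and $\pi$ acts linearly. Let $S_g$ act in the standard way on the $\pi$-invariants of the summand $\QQ\pi\otimes H_n(\#^g(S^n\times S^n))$, and trivially on their orthogonal complement. Lemma~\ref{lem:nonzero} gives $\tilde\sigma_k\ne0$, so $M$ is not split.

If we remove an open disk from $M$, then $L$ has zero differential. It is generated by $V'$ and the classes $\omega_h$, $h\in\pi$, of the boundary spheres, subject to $\sum_h\omega_h=\omega$. Up to gauge equivalence $\alpha_0=\sum_h o_h\otimes\omega_h$, where $o_h$ is a volume form on the $h$-th sphere. The action of $S_g$ on $V'$ extends by fixing each $\omega_h$, and then it fixes $\mu$. Lemma~\ref{lem:nonzero} applies as before.
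\end{proof}

\end{document}
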